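\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\IIo}{\overset{\circ}{II}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Scalar conformal invariants of surfaces across umbilical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qing, Wang and Zhong showed that the scalar invariants of a 4-surface in Minkowski spacetime, associated with an umbilic-free surface in the 3-sphere, are conformal invariants up to a power of $|\IIo|^2$. We find the optimal power at every order. We then replace their 4-surface by the punctured cotangent bundle with a canonical connection. This construction applies to every surface in every conformal manifold, allows umbilical points and has no denominators. It produces all scalar conformal invariants, of both parities, with the single exception of the Willmore invariant in codimension one. We also determine the number of invariants of each order. For submanifolds of dimension $n\ge 3$ we construct and count all invariants of order at least $3n-2$.
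\end{abstract}
\maketitle

\section{Introduction}

Riemannian geometry comes with a list of tensors whose complete contractions are scalar invariants and span all scalar invariants. The ambient metric of Fefferman and Graham \cite{FG}, together with the invariant theory of Bailey, Eastwood and Graham \cite{BEGr}, supplies such a list for conformal manifolds of odd dimension. In even dimensions the ambient metric is obstructed at a finite order. The same difficulty occurs for submanifolds of even dimension, and it occurs earliest for surfaces.

Qing, Wang and Zhong \cite{QWZ} found a way past it for a surface $\hat x:\textup{M}^2\to\mathbb{S}^3$ with no umbilical point. From the conformal Gauss map they built a homogeneous timelike 4-surface $\tilde x$ in $\R^{1,4}$. Their main theorem \cite[Theorem 4.3.2]{QWZ} says that each scalar invariant of $\tilde x$, restricted to the light cone, is a scalar conformal invariant of $\hat x$ times some integer power of $|\IIo|^2$, where $\IIo$ is the traceless second fundamental form. The power may be negative and is left undetermined. The construction is developed for hypersurfaces in \cite{Zh}.

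Our first result is the sharp form of this theorem (cf. Theorem \ref{sharp}). An invariant of $\tilde x$ of order $k$ becomes a polynomial conformal invariant after multiplication by $|\IIo|^{2\nu(k)}$, where
\begin{equation}\label{nu}
\nu(k)=0\quad\text{for }k\le 4,\qquad \nu(k)=k-3\quad\text{for }k\ge5,
\end{equation}
and no smaller exponent suffices for any $k\ge5$. Moreover no equivariant choice of a 4-surface is regular at umbilical points (cf. Proposition \ref{nogo}).

We therefore change the associate space. For any surface $\textup{M}^2$ in any conformal manifold $(\textup{N}^{2+r},[g])$, the 4-manifold $\cZ$ of nonzero $(1,0)$-covectors of $\textup{M}$ carries a canonical connection, a parallel complex symplectic form, the Hopf differential, and tensors recording the curvature of $\textup{N}$. Our main result (cf. Theorem \ref{main}) is the following.

\medskip
\noindent{\it The complete contractions of spin zero of these tensors and their covariant derivatives are scalar conformal invariants. They span all scalar conformal invariants of every order $k$, except that for $(r,k)=(1,3)$ one has to add the Willmore invariant.}
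\medskip

Thus the hypothesis on umbilical points, the factor $|\IIo|^{2\nu(k)}$ and the restriction to $\mathbb{S}^3$ all disappear, and the converse holds, including for invariants that depend on orientations. We also compute the dimension of the space of invariants of each order (cf. Theorem \ref{count}). For surfaces in the conformal round 3-sphere the generating function is the constant term in $t$ of
\begin{equation}\label{series}
\frac{(1-qt)(1-qt^{-1})}{\prod_{a,b\ge0,\ \max(a,b)\ge2}(1-q^{a+b-1}t^{a-b})}-q^2+2q^3,
\end{equation}
which is $1+q^2+q^3+2q^4+3q^5+5q^6+9q^7+17q^8+\cdots$.

For submanifolds of dimension $n\ge3$ and any codimension we obtain the count, and an explicit projection onto the conformal invariants, in all orders $k\ge3n-2$ (cf. Theorems \ref{count} and \ref{higher}). We do not settle the finitely many orders $k\le 3n-3$ when $n\ge3$.

Let us compare with other work. Away from umbilical points, moving frames give generators for the non-polynomial differential invariants of surfaces in $\mathbb{S}^3$ (cf. \cite{HO}). Gover and Waldron \cite{GW} construct hypersurface invariants from the singular Yamabe problem, and Blitz \cite{Bl} identifies tensors in terms of which invariants of bounded transverse order can be written. Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY} obtain invariants of order $k\le n$ from a minimal extension into the ambient space, and expect to get all even invariants in that range. For surfaces that range is $k\le2$. Curry, Gover and Snell \cite[\S3.8]{CGS} suggest that tractor methods should give almost all scalar invariants of submanifolds. Theorem \ref{higher} is a precise statement of this kind.

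Several of our tools are borrowed. The induced M\"obius structure of a surface is taken from \cite{BPP,BC}. The connection on $\cZ$ is the analogue for it of the Thomas cone connection (cf. \cite{BEGo}), and in the flat model our contractions are classical transvectants. The device of recovering an invariant as an iterated divergence comes from \cite{Go1,BEGr,Go2}. Character formulas like \eqref{series} are used to count primary operators in field theory \cite{HLMM}.

\section{Scalar invariants and normal forms}

\subsection{Scalar invariants}\label{defs}

Let $\textup{M}^n$ be immersed in $(\textup{N}^{n+r},g)$, with $n\ge2$, $r\ge1$ and both manifolds oriented. An \emph{adapted frame} at $p\in\textup{M}$ is a positive orthonormal frame $e_1,\dots,e_{n+r}$ that begins with a positive frame of $T_p\textup{M}$. The group $G=SO(n)\times SO(r)$ acts on these frames. In the corresponding geodesic normal coordinates $x$, the submanifold is the graph of a map $u:\R^n\to\R^r$, and we have Taylor expansions into homogeneous terms
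$$
g=\delta+\sum_{j\ge2}\gamma_j,\qquad u=\sum_{j\ge2}u_j .
$$
The only constraint is the Gauss lemma $\gamma_j(x)x=0$.

A \emph{covariant} is a complex polynomial in the coefficients of the $\gamma_j$ and $u_j$. Equivalently, it is a polynomial in the components of the curvature $R$ of $g$, the second fundamental form $II$, and their covariant derivatives. We grade covariants by \emph{order}, giving $\gamma_j$ order $j$ and $u_j$ order $j-1$.

\begin{definition}
A scalar conformal invariant of order $k$ is a $G$-invariant covariant $I$ such that $I(\lambda^2g)=\lambda^{-k}I(g)$ for all positive functions $\lambda$. These form a vector space $\cI_k$.
\end{definition}

A superscript $\flat$ will mean that only conformally flat metrics are allowed, and that covariants which agree on them are identified. So $\cI_k^\flat$ consists of the invariants of submanifolds of the conformal round sphere, as in \cite{QWZ}.

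When $n=2$ we write $u_{ab}=\partial^a\bar\partial^bu(0)$, where $\partial=\frac12(\partial_1-i\partial_2)$. Solve the Beltrami equation degree by degree, omitting holomorphic monomials of degree at least two. This gives, to any finite order, a holomorphic coordinate $z=x^1+ix^2+O(|x|^3)$ on $\textup{M}$ whose Taylor coefficients are covariants. We call $z$ an \emph{adapted coordinate}. The induced metric is $E|dz|^2$ with $E=1+O(|z|^2)$.

\subsection{The normalized metric}

Call a function $\phi$ \emph{negligible} at $p$ if $\phi(p)=0$ and $d\phi$ vanishes on $T_p\textup{M}$. Let $\cA=\bigoplus\cA_k$ be the algebra of covariants that are unchanged by $g\mapsto e^{2\phi}g$ for all negligible $\phi$, and let $\fm=\bigoplus_{k>0}\cA_k$. We write $P$ for the Schouten tensor of $g$ and $H=\frac1n\operatorname{tr}II$. The normalization of $P$ below is the usual one (cf. \cite[Chapter 8]{FG}).

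\begin{lemma}\label{normal}
\textup{(1)} There is a unique negligible power series $\phi$ such that $\hat g=e^{2\phi}g$ satisfies $\hat H(p)=0$ and $\Sym\hat\nabla^j\hat P(p)=0$ for all $j\ge0$. Its coefficients are covariants. If $g$ is conformally flat, then $\hat g$ is flat.

\textup{(2)} As graded $G$-algebras, $\cA=\Sym(V'\oplus V'')$ and $\cA^\flat=\Sym V'$. Here $V'_1=S^2_0\C^n\otimes\C^r$, $V''_1=0$, and for $j\ge2$
$$
V'_j=S^{j+1}\C^n\otimes\C^r,\qquad V''_j=S^2\otimes S^j-S^1\otimes S^{j+1}-S^j,
$$
the last being an identity of characters with $S^j=S^j\C^{n+r}$. The subalgebra $\Sym V''$ is generated by the components of the tensors $\hat\nabla^j\hat R(p)$.

\textup{(3)} There are commuting derivations $K^1,\dots,K^n$ of $\cA$, lowering the order by one, such that
\begin{equation}\label{K}
f(e^{2\phi}g)=\big(\exp(\Upsilon_iK^i)f\big)(g),\qquad \Upsilon_i=e_i(\phi),
\end{equation}
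whenever $f\in\cA$ and $\phi(p)=0$. They preserve $\fm$ and $\Sym V''$, and so act on $\cA^\flat$ as well.
\end{lemma}

\proof
The condition $\hat H(p)=0$ fixes the normal part of $d\phi(p)$. Adding to $\phi$ a homogeneous polynomial $\psi$ of degree $j\ge2$ changes $\Sym\hat\nabla^{j-2}\hat P(p)$ by $-\partial^j\psi$, and does not affect the earlier conditions. This determines $\phi$ recursively and polynomially. A flat conformal class contains, locally, a flat metric with any prescribed 1-jet of scale, so (1) follows.

By (1), $\cA$ is the algebra of polynomials on the set of normalized data $(\gamma_j,u_j)$. The condition on $u$ is $\Delta u_2=0$, which gives $V'$. The map $\gamma_j\mapsto\gamma_j(x)x$ from $S^2\otimes S^j$ to $S^1\otimes S^{j+1}$ is onto, since its adjoint is the Killing operator on vector fields of degree $j+1$. On its kernel, the condition on $\Sym\nabla^{j-2}P$ says that a linear expression $\ell_j(\gamma_j)\in S^j$ equals a polynomial in $\gamma_2,\dots,\gamma_{j-1}$. The first paragraph shows that $\ell_j$ is onto. Hence the components of the $\gamma_j$ in $\ker\ell_j$ are free parameters, which proves (2).

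The left side of \eqref{K} depends only on $\hat g$ and $\Upsilon$. Taking $g=\hat g$ and $\phi=\Upsilon_ix^i$, we see that it is a polynomial in $\Upsilon$ with coefficients in $\cA$, homogeneous if $\Upsilon$ is given order one. We get a polynomial action of the additive group $\R^n$ on $\cA$, and the $K^i$ are its generators. For this $\phi$ the mean curvature at $p$ remains zero, so the new normalized metric does not involve $u$. Thus $\Sym V''$ is preserved. If all the data vanish, the special conformal transformations preserving $\R^n$ show that the new data vanish too. Thus $\fm$ is preserved.
\endproof

In particular
\begin{equation}\label{kernel}
\cI_k=\{f\in\cA_k^G:\ K^1f=\dots=K^nf=0\},
\end{equation}
and likewise for $\cI_k^\flat$. The weights of the rotations of the $(e_1,e_2)$-plane will be called \emph{spins}. The spins in $V'_j$ and $V''_j$ are at most $2j$ in absolute value. Therefore
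\begin{equation}\label{spin}
\text{every spin $s$ occurring in $\cA_k$ satisfies } |s|\le 2k .
\end{equation}

\section{The associate surface in $\R^{1,4}$ near umbilical points}

\subsection{The fundamental forms of $\tilde x$}

We recall the construction of \cite{QWZ} in a complex coordinate. Let $\hat x:\textup{M}^2\to(\mathbb{S}^3,g_0)$ have unit normal ${\bf n}$, induced metric $E|dz|^2$, and $\IIo=\kappa\,dz^2+\bar\kappa\,d\bar z^2$ with $\kappa\ne0$. Put $y=(1,\hat x)$. The conformal Gauss map $\xi=Hy+(0,{\bf n})$ satisfies
$$
\xi_z=H_zy-2E^{-1}\kappa\,y_{\bar z},\qquad \Delta\xi=\cH y-|\IIo|^2\xi,
$$
where $\cH=\Delta H+|\IIo|^2H$ is the Willmore invariant. Let $y^*$ be the null vector orthogonal to $\xi$ and $d\xi$ with $\langle y,y^*\rangle=-1$. The associate surface is
$$
\tilde x=\alpha(y+\rho y^*),
$$
and $\xi$ is its unit normal. With $\omega=\langle dy,y^*\rangle$, the Codazzi equation $\kappa_{\bar z}=\frac E2H_z$ gives
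$$
\omega=-\frac{\bar\kappa_z}{\bar\kappa}\,dz-\frac{\kappa_{\bar z}}{\kappa}\,d\bar z,\qquad
y^*=\tfrac12(|\omega|^2+H^2)y+\tfrac12(1,-\hat x)+(0,H{\bf n}+\omega^\sharp).
$$
Set $v=y_z+\omega(\partial_z)y$. Then $\xi_z=-2E^{-1}\kappa\bar v$ and $y^*_z=\omega(\partial_z)y^*+Av+B\bar v$, where
$$
A=-\frac2E\langle y^*,\bar v_z\rangle=-\frac2E\Big(\frac{\kappa_{\bar z}}\kappa\Big)_z-\frac{H^2+1}2,\qquad
B=-\frac2E\langle y^*,v_z\rangle=-\frac{E\cH}{4\bar\kappa}.
$$
In terms of $\psi=(1+\rho A)dz+\rho\bar B\,d\bar z$, the fundamental forms of $\tilde x$ are therefore
\begin{equation}\label{forms}
\begin{aligned}
\tilde g&=-2(d\alpha-\alpha\omega)(d(\alpha\rho)+\alpha\rho\,\omega)+\alpha^2E\,\psi\bar\psi,\\
\tilde h&=\alpha(\kappa\,\psi\,dz+\bar\kappa\,\bar\psi\,d\bar z).
\end{aligned}
\end{equation}
Let $D=|1+\rho A|^2-\rho^2|B|^2$. Substituting $dz=D^{-1}((1+\rho\bar A)\psi-\rho\bar B\bar\psi)$ we find
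\begin{equation}\label{traces}
\tilde H=\operatorname{tr}\tilde h=\frac{\rho\cH}{\alpha D},\qquad |\tilde h|^2=\tilde H^2+\frac{|\IIo|^2}{\alpha^2D}.
\end{equation}

\subsection{The optimal exponent}

A scalar invariant of $\tilde x$ of order $k\ge1$ is a linear combination of complete contractions, by $\tilde g^{-1}$, of tensors
$$
\tilde\nabla^{j_1}\tilde h\otimes\dots\otimes\tilde\nabla^{j_d}\tilde h,\qquad k=d+j_1+\dots+j_d .
$$

\begin{theorem}\label{sharp}
Let $J(\lambda^2g_0)$ be the value at $\rho=0$, $\alpha=\lambda\circ\hat x$ of a scalar invariant of $\tilde x$ of order $k$, and let $\nu(k)$ be given by \eqref{nu}. Then
$$
|\IIo|^{2\nu(k)}J\in\cI^\flat_{k+2\nu(k)}.
$$
For $k\ge5$ the exponent cannot be lowered. It is attained by $\tilde\Delta^j\tilde H$ if $k=2j+1$, and by $\tilde\Delta^j|\tilde h|^2$ if $k=2j+2$.
\end{theorem}

\proof
First let $\lambda=1$, and use an adapted coordinate at $p$. The Taylor coefficients of $E,H,\kappa,\bar\kappa$ are polynomials in the $u_{ab}$, and
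$$
\kappa(0)=u_{20},\quad\kappa_z(0)=u_{30},\quad\kappa_{\bar z}(0)=u_{21},\quad|\IIo|^2(p)=8u_{20}u_{02}.
$$
The determinant of $\tilde g$ at $(\alpha,\rho,z)=(1,0,0)$ is a nonzero constant. So by \eqref{forms}, $J$ is a polynomial in the $u_{ab}$, $u_{20}^{-1}$ and $u_{02}^{-1}$. Real jets are Zariski dense among complex ones, and we may treat the $u_{ab}$ as independent variables. We compute the order of the pole in $\ep=u_{20}$. The pole in $u_{02}$ is then given by conjugation.

Let $\mathbb F$ be the field of rational functions of the other $u_{ab}$, and put $\tau=u_{30}u_{21}$. Regard all tensors as formal power series, and make the linear change of coordinates
$$
z=\ep z_1/u_{30},\qquad\bar z=\ep z_2/u_{21},\qquad\rho=\ep^2\sigma/\tau .
$$
Write $O(\ep^l)$ for a tensor whose components in the new coordinates lie in $\ep^l\,\mathbb F[[\ep,\alpha-1,\sigma,z_1,z_2]]$. With $t=1+z_1+z_2$ we have $\kappa=\ep t+O(\ep^2)$ and $\bar\kappa=u_{02}+O(\ep)$. Hence
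$$
\omega=-\frac{dz_2}t+O(\ep),\qquad\rho A=\frac{2\sigma}{t^2}+O(\ep),\qquad\rho\bar A,\ \rho B,\ \rho\bar B=O(\ep).
$$
Put $D_*=1+2\sigma/t^2$, $F_1=\sigma/(\alpha D_*)$, $F_2=t/(\alpha^2D_*)$ and
\begin{equation}\label{gstar}
g_*=-2\Big(d\alpha+\frac{\alpha\,dz_2}t\Big)\Big(d(\alpha\sigma)-\frac{\alpha\sigma\,dz_2}t\Big)+\alpha^2D_*\,dz_1dz_2 .
\end{equation}
Then \eqref{forms} and \eqref{traces} become
\begin{equation}\label{limit}
\begin{aligned}
\tilde g&=\ep^2\tau^{-1}g_*+O(\ep^3),&\tilde h&=O(\ep^2),\\
\tilde H&=\ep^2\tau^{-1}\cH_0F_1+O(\ep^3),\quad&|\tilde h|^2&=8\ep u_{02}F_2+O(\ep^2).
\end{aligned}
\end{equation}
Here $\cH_0$ is $\cH(p)$ at $\ep=0$. It is nonzero, because it contains the term $8u_{22}$.

Since $g_*$ is nondegenerate, $\tilde g^{-1}=O(\ep^{-2})$ and the Christoffel symbols are $O(1)$. A contraction with $d$ factors uses $(k+d)/2$ copies of $\tilde g^{-1}$, so it is $O(\ep^{d-k})$. By the Gauss and Codazzi equations, the indices of one factor can be permuted at the cost of contractions with $d+2$ factors. So if two indices of the same factor are contracted, we may replace that factor by a derivative of $\tilde H$. By \eqref{limit} such a contraction is $O(\ep^{d+2-k})$.

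It follows that every contraction is $O(\ep^{3-k})$, and is $O(\ep^{4-k})$ if $k$ is even, unless it has two factors and no internal trace. In that case $k=2j+2$, and modulo the contractions already treated it equals $2^{-j}\tilde\Delta^j|\tilde h|^2$.

Let $\Delta_*$ be the Laplacian of $g_*$. At the base point $\alpha=1$, $\sigma=z_1=z_2=0$, equation \eqref{limit} gives
$$
\begin{aligned}
\tilde\Delta^j\tilde H&=\ep^{2-2j}\big(\tau^{j-1}\cH_0\,\Delta_*^jF_1+O(\ep)\big),\\
\tilde\Delta^j|\tilde h|^2&=\ep^{1-2j}\big(8\tau^ju_{02}\,\Delta_*^jF_2+O(\ep)\big).
\end{aligned}
$$
In both lines the exponent of $\ep$ is $3-k$. We show in Appendix \ref{model} that at this point $\Delta_*F_2=0$, while $\Delta_*^jF_1$ and $\Delta_*^jF_2$ are nonzero for all $j\ge2$. So the pole has order at most $\nu(k)$, with equality for the stated invariants.

Now let $g=\lambda^2g_0$. There is a conformal transformation of $\mathbb{S}^3$ that pulls $g_0$ back to a metric $e^{2\phi}g$ with $\phi(p)=0$ and $d\phi(p)=0$. The equation $P(e^{2\phi}g)=\frac12e^{2\phi}g$ determines the Taylor coefficients of $\phi$ as polynomials in those of $g$. The construction of $\tilde x$ commutes with conformal transformations. Hence the case $\lambda=1$ shows that $|\IIo|^{2\nu(k)}J$ is a covariant of $g$. Its transformation law follows from the homogeneity of $\tilde x$.
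\endproof

\subsection{There is no regular associate surface}

One might hope to avoid the poles by extending the cone $x^{\mathbb N}=\{\alpha y\}$ in some other way. The obstruction to harmonic extension found in \cite{GJMS} rules this out.

\begin{proposition}\label{nogo}
There is no $SO_0(1,4)$-equivariant rule, depending smoothly on a finite jet of $\hat x$, that assigns to every surface $\hat x$ in $\mathbb{S}^3$ the 2-jet along $x^{\mathbb N}$ of a homogeneous timelike 4-surface containing $x^{\mathbb N}$.
\end{proposition}

\proof
Suppose there is one. Let $\R^{1,3}$ be the hyperplane that cuts out the equator, with quadratic form $Q$ and wave operator $\Box$. The 4-surface assigned to the equator is the graph over $\R^{1,3}$ of a function of degree one, defined modulo $Q^3$. The first nonzero coefficient in its expansion in $Q$ would be an $SO_0(1,3)$-invariant function of odd degree on the cone $Q=0$. The group is transitive on this cone, so the function vanishes modulo $Q^3$.

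Linearize the rule at the equator. We obtain an equivariant linear differential operator that extends each function $f$ of degree one on the cone to a function $F$ of degree one, modulo $Q^3$. The Casimir operator of $\mathfrak{so}(1,3)$ acts on functions of degree one as $Q\Box-3$, hence on $f$ as $-3$. Equivariance gives $Q\Box F=O(Q^3)$, and so $\Box^2F=0$ on the cone. But by \eqref{box} below, $\Box^2F$ restricts to $\Delta^2f$ on a flat section of the cone. This is a contradiction, since $f$ is arbitrary.
\endproof

\section{The associate 4-manifold of a surface in a conformal manifold}

In this section $n=2$, while $r$ and $(\textup{N},[g])$ are arbitrary.

\subsection{The connection}

Identify a normal vector $v$ for the metric $g$ with $e^{-\phi}v$ for the metric $e^{2\phi}g$. The normal bundle $\cN$ then has a conformally invariant metric, volume form and connection.

For a holomorphic coordinate $z$ on $\textup{M}$, choose $g_z\in[g]$ inducing $|dz|^2$ on $\textup{M}$. Using $g_z$, put
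$$
\kappa[z]=II(\partial_z,\partial_z),\qquad c[z]=P(\partial_z,\partial_z)+\langle H,II(\partial_z,\partial_z)\rangle .
$$
Under a rescaling by $e^{2\phi}$ the first term of $c$ changes by $-\phi_{zz}+\phi_z^2+d\phi(II(\partial_z,\partial_z))$, and the second by $-d\phi(II(\partial_z,\partial_z))$. So $c[z]$ does not depend on the choice of $g_z$. For another coordinate $w$ we take $\phi=\log|w'|$ on $\textup{M}$ and get
\begin{equation}\label{schwarz}
(w')^2c[w]=c[z]-\beta_z+\beta^2,\qquad\beta=\phi_z=\frac{w''}{2w'} .
\end{equation}

Let $\cZ$ be the complex surface of nonzero covectors $\zeta\,dz$. It carries the tautological form $\theta=\zeta\,dz$, the symplectic form $\eta=\frac12d\theta$, and the vector field $X=2\zeta\partial_\zeta$. The coordinate $z$ also determines $Y=\zeta^{-1}\partial_z$. We have $\eta(X,Y)=1$ and $\theta=\eta(X,\cdot)$, and the coordinate $w$ gives
\begin{equation}\label{Yw}
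Y_w=Y+\beta\zeta^{-1}X .
\end{equation}

\begin{lemma}
The formulas
\begin{equation}\label{conn}
\nabla_XX=X,\quad\nabla_YX=Y,\quad\nabla_XY=-Y,\quad\nabla_YY=-c[z]\,\zeta^{-2}X,
\end{equation}
the vanishing of $\nabla_{\bar X}$ and $\nabla_{\bar Y}$ on $X$ and $Y$, and their conjugates define a torsion-free connection on $\cZ$, independent of $z$. It is invariant under fibre multiplication by $\C^*$, and $\nabla\eta=0$, $\nabla\theta=\eta$.
\end{lemma}

\proof
The conditions on $X$ say that $\nabla X$ is the projection onto $T^{1,0}\cZ$, which does not involve $z$. From \eqref{Yw} and \eqref{conn} we get $\nabla_XY_w=-Y_w$ and
$$
\nabla_{Y_w}Y_w=(-c[z]+\beta_z-\beta^2)\zeta^{-2}X=-c[w]\,(\zeta/w')^{-2}X,
$$
and $\zeta/w'$ is the fibre coordinate belonging to $w$. Since $\beta$ is holomorphic, the $(0,1)$-derivatives of $Y_w$ vanish. The other claims are read off from \eqref{conn} and $[X,Y]=-2Y$.
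\endproof

When $c=0$ the connection is flat, with affine coordinates $(\sqrt\zeta,\sqrt\zeta\,z)$. We always couple $\nabla$ to the pullback of the connection of $\cN$.

\subsection{The basic tensors}

The Hopf differential defines a section
$$
\bk=|\zeta|\,\zeta^{-2}\kappa[z]
$$
of $\cN\otimes\C$ over $\cZ$, which does not depend on $z$.

Next, at each $p\in\textup{M}$ normalize $g_z$ as in Lemma \ref{normal}. Fill some of the slots of $\hat\nabla^j\hat R(p)$ with $\partial_z$ or $\partial_{\bar z}$, and restrict the other slots to $\cN$. Call the result $f[z]$. Its components have order $j+2$ and lie in $\fm\cap\Sym V''$, which contains nothing of order less than two. So by Lemma \ref{normal}(3), if $dw=dz$ at $p$, then $f[w](p)$ is a polynomial of degree at most $j$ in $\beta(p),\bar\beta(p)$. By \eqref{Yw} there is a unique tensor ${\bf f}$ on $\cZ$, with $j$ symmetric slots of type $(1,0)$, $j$ symmetric slots of type $(0,1)$, and the normal slots of $f$, such that
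$$
{\bf f}(Y^j,\bar Y^j)=f[z](p)\quad\text{at the point }dz|_p,\text{ for all $z$ and $p$.}
$$
Here $Y^j$ stands for $j$ copies of $Y$. All the ${\bf f}$ vanish if $\textup{N}$ is conformally flat.

\begin{definition}
The basic tensors are $\nabla^i\bk$, $\nabla^i\bar\bk$ and $\nabla^i{\bf f}$, for $i\ge0$ and all $f$ as above. A complete contraction is a function on $\cZ$ obtained from a tensor product of basic tensors by pairing the tangent slots with $\eta^{-1}$ or $\bar\eta^{-1}$, and contracting the normal slots with the metric and the volume form of $\cN$.
\end{definition}

We say that a tensor on $\cZ$ has order $k$ and spin $s$ if its pullback by $\lambda\in\C^*$ is $|\lambda|^{-k}(\lambda/|\lambda|)^{-s}$ times itself. The pair $(k,s)$ is $(1,2)$ for $\bk$ and $(1,1)$ for $\eta^{-1}$. For ${\bf f}$ it is $(2-j,s)$, where $s$ is the number of $\partial_z$ minus the number of $\partial_{\bar z}$ in $f$. Conjugation reverses the spin, and $\nabla$ changes neither number. The order and spin of a complete contraction are found by addition.

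Given $g$ and an adapted frame at $p$, take an adapted coordinate $z$. We evaluate basic tensors at $dz|_p$, on $X,Y,\bar X,\bar Y$ and the normal frame. In particular we put $\kappa_{ab}=(\nabla^{a+b}\bk)(Y^a,\bar Y^b)$.

\begin{lemma}\label{generate}
All these components belong to $\cA$. The components of the $\kappa_{ab}$, of their conjugates, and of the ${\bf f}(Y^j,\bar Y^j)$ generate $\cA$.
\end{lemma}

\proof
We may take $g_z=E^{-1}g$, with $E$ extended independently of the last $r$ coordinates. The Taylor coefficients of $c[z]$, $\kappa[z]$ and $f[z]$ are then covariants, and hence so are the components in question. By \eqref{Yw} the frame depends only on the 2-jet of $z$. This is fixed by the conditions $dz=e^1+ie^2$ and $dE=0$ at $p$, which negligible rescalings preserve. So the components lie in $\cA$.

The ${\bf f}(Y^j,\bar Y^j)$ generate $\Sym V''$. If $g=\delta$, then up to terms quadratic in $u$ we have $z=x^1+ix^2$, $E=1$, $c=0$ and a trivial normal connection. Therefore $\kappa_{ab}\equiv u_{a+2,b}$ modulo $\fm^2+V''$. These elements and their conjugates span $V'$. So the listed components span $\fm/\fm^2$, and they generate the graded algebra $\cA$.
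\endproof

We call these components the \emph{generators}. As covariants, $\kappa_{ab}$ has order $a+b+1$ and ${\bf f}(Y^j,\bar Y^j)$ has order $j+2$.

\begin{lemma}\label{lift}
Let $T$ be a tensor on $\cZ$ with $a$ symmetric slots of type $(1,0)$, $b$ symmetric slots of type $(0,1)$, and possibly normal slots. Suppose that $T(Y^a,\bar Y^b)$ is given at every point $dz|_p$ by a fixed $SO(r)$-equivariant polynomial in the generators, each monomial of which contains at most $a$ copies of $Y$ and $b$ copies of $\bar Y$. Then $T$ is a linear combination of symmetrized products of the corresponding basic tensors with powers of $\theta$ and $\bar\theta$, the normal slots being combined by means of the metric and volume form of $\cN$.
\end{lemma}

\proof
By Weyl's theorem for $SO(r)$, the normal indices in the polynomial are combined as stated. Replace each generator by its basic tensor, fill the missing slots with $\theta$ and $\bar\theta$, and symmetrize. Since $\theta(Y)=1$, the resulting tensor agrees with $T$ on $(Y^a,\bar Y^b)$ for every coordinate. By \eqref{Yw} the two agree on $((Y+\beta X)^a,(\bar Y+\bar\beta\bar X)^b)$ for all $\beta\in\C$. Comparing coefficients of $\beta$ and $\bar\beta$ shows that they are equal.
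\endproof

\section{All scalar conformal invariants}

\subsection{Scalar invariants of surfaces}

For a surface in a conformal 3-manifold, $\cH\in\cI_3$ denotes the Euler--Lagrange expression of $\int|\IIo|^2$, normalized to be $\Delta H+|\IIo|^2H$ in the round sphere.

\begin{theorem}\label{main}
Let $n=2$, $r\ge1$ and $k\ge0$.
\begin{enumerate}
\item If $\Phi$ is a complete contraction of order $k$ and spin zero, then $I(g)=\Phi(e^1+ie^2)$ belongs to $\cI_k$.
\item If $(r,k)\ne(1,3)$, these invariants span $\cI_k$. If $(r,k)=(1,3)$, they span a complement of $\C\cH$.
\end{enumerate}
The same holds for $\cI_k^\flat$, using only the tensors $\nabla^i\bk$ and $\nabla^i\bar\bk$.
\end{theorem}

\proof
The function $\Phi$ depends only on the conformal class, and $I$ is a covariant by Lemma \ref{generate}. Rotating the frame or rescaling the metric multiplies $e^1+ie^2$ by a complex number. So (1) follows from the homogeneity of $\Phi$.

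For (2) we may assume $k\ge2$, since $\cI_0=\C$ and $\cI_1=0$. Suppose first that $(r,k)\neq(1,3)$. Let $I\in\cI_k$, and define $\Phi$ on $\cZ$ by $\Phi(dz|_p)=I(g_z)(p)$. Then $X\Phi=\bar X\Phi=-k\Phi$. Put $l=k-2$.

\emph{Step 1: a tensor identity.} Write $I$ as a polynomial of order $k$ in the generators, and average it over $G$. We claim that each monomial has at most $l$ copies of $Y$ and at most $l$ copies of $\bar Y$. In $\kappa_{ab}$ and its conjugate, each of these two numbers is at most the order minus one. In ${\bf f}(Y^j,\bar Y^j)$ each is the order minus two. So the claim can only fail for a monomial consisting of a single $\kappa_{ab}$ or its conjugate. Invariance under $G$ then forces $r=1$ and $b=a+2$, so that $k=2a+3$. As $k\ne3$, we have $a\ge1$ and $b\le2a+1=l$. This proves the claim.

By Lemma \ref{lift}, $\Phi\,\theta^l\bar\theta^l$ is a linear combination of products of basic tensors, $\theta$ and $\bar\theta$, with the normal slots contracted.

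\emph{Step 2: divergences.} For a covariant tensor $T$ put
$$
\operatorname{div}T=(\nabla_XT)(Y,\dots)-(\nabla_YT)(X,\dots),
$$
where the vectors are inserted in the first slot of type $(1,0)$. This is a contraction of $\nabla T$ with $\eta^{-1}$. We have $\nabla_X\theta=\theta$, $(\nabla_Y\theta)(X)=-1$, $\theta(X)=0$ and $\nabla_X\bar\theta=\nabla_Y\bar\theta=0$. Hence
$$
\operatorname{div}(\Phi\,\theta^j\bar\theta^i)=(j+1-k)\,\Phi\,\theta^{j-1}\bar\theta^i .
$$
The factor is nonzero for $1\le j\le l$. Using also the conjugate formula, we get
$$
\Phi=(l!)^{-2}\,\overline{\operatorname{div}}^{\,l}\operatorname{div}^l(\Phi\,\theta^l\bar\theta^l).
$$
Insert the expression from Step 1 and expand. The factors $\eta=\nabla\theta$ and $\bar\eta$ cancel against their inverses. Thus $\Phi$ is a linear combination of complete contractions in which additional factors $\theta$ and $\bar\theta$ are allowed.

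\emph{Step 3: removal of $\theta$ and $\bar\theta$.} Give $\nabla^i\bk$ and $\nabla^i\bar\bk$ size $i+1$. Give $\nabla^i{\bf f}$ size $i+j+2$ if $f$ comes from $\hat\nabla^j\hat R$. We use induction on the sum of the sizes in a contraction.

A factor $\theta$, paired by $\eta^{-1}$, inserts $\pm X$ into a slot of another factor. If that factor is $\theta$ or $\bar\theta$, the contraction vanishes. Otherwise the factor can be written as $\nabla^iT$, with $X$ inserted in a slot of $T$, in one of the following two ways.
\begin{itemize}
\item $T=\nabla T'$ for a basic tensor $T'$, and $\iota_XT=\nabla_XT'$. By homogeneity and \eqref{conn}, $\nabla_X$ acts by a constant on each component of $T'$ of pure type.
\item $T={\bf f}$ with $j\ge1$. Then $j\,{\bf f}(X,Y^{j-1},\bar Y^j)$ is the derivative of $f[w]$ with respect to $\beta$ at $\beta=0$. By Lemma \ref{normal}(3) its components lie in $\Sym V''$ and have order $j+1$. Their monomials have at most $j-1$ copies of $Y$ and of $\bar Y$. By Lemma \ref{lift}, $\iota_X{\bf f}$ is a combination of products of $\theta$, $\bar\theta$ and basic tensors of total size $j+1$.
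\end{itemize}
Since $\nabla X$ is the projection onto $T^{1,0}\cZ$, the difference $\iota_X\nabla^iT-\nabla^i\iota_XT$ is a sum of components of $\nabla^{i-1}T$ with permuted slots. So in both cases we obtain contractions of smaller total size. The same applies to $\bar\theta$. By induction, $\Phi$ is a linear combination of complete contractions. By homogeneity we may discard those that do not have order $k$ and spin zero.

\emph{Step 4: the exception.} Let $(r,k)=(1,3)$. By Lemma \ref{normal}, $V''_2=0$ and $V''_3$ is the five-dimensional space of components of the Cotton tensor, viewed as a traceless symmetric 2-tensor $C$. So $\cA_3^G$ is spanned by $u_{22}$ and $C(e_3,e_3)$. It follows that $\cI_3=\cA_3^G$, with basis $\cH$ and $C(e_3,e_3)$. Steps 1--3 apply to $C(e_3,e_3)$.

On the other hand, let $g=\delta$ and consider the terms linear in $u$. A contraction with two or more factors has none. A contraction of spin zero with one factor contains $\eta^{-1}$ or $\bar\eta^{-1}$. Its linear part vanishes, because $\nabla^i\bk$ and $\nabla^i\bar\bk$ are symmetric for the flat connection. Since $\cH$ has the linear part $8u_{22}$, it is not a combination of complete contractions.

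For $\cI_k^\flat$ the proof is the same, with $\cA^\flat$ in place of $\cA$.
\endproof

For example, when $r=1$, the contraction of $\nabla^2\bk\otimes\nabla^2\bar\bk$ with one $\eta^{-1}$ and one $\bar\eta^{-1}$ joining the two factors is, up to sign and in the metric $g_z$,
$$
|\kappa_z|^2+9|\kappa_{\bar z}|^2+6\operatorname{Re}(\bar\kappa\,\kappa_{z\bar z}).
$$
Its quadratic part is $\frac1{16}$ times that of the invariant $|\tilde\nabla\tilde h|^2$ computed in \cite{QWZ}.

\subsection{The number of scalar invariants}

Let $n\ge2$ be arbitrary. With $V_j=V'_j\oplus V''_j$ as in Lemma \ref{normal}, and the Haar probability measure on $G$, define integers $\chi_k$ by
\begin{equation}\label{molien}
\sum_{k\ge0}\chi_kq^k=\int_G\frac{\det(1-q\,a\,|\,\C^n)}{\prod_{j\ge1}\det(1-q^ja\,|\,V_j)}\,da .
\end{equation}

\begin{theorem}\label{count}
If $k\ge3n-2$, then $\dim\cI_k=\chi_k$. For surfaces of any codimension $r$,
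$$
\sum_{k\ge0}(\dim\cI_k)\,q^k=\sum_{k\ge0}\chi_kq^k-q^2+2\delta_{r1}q^3 .
$$
The same holds for $\cI_k^\flat$, with $V_j=V'_j$.
\end{theorem}

\proof
Consider the Koszul complex $C^i=(\cA_{k-i}\otimes\Lambda^i\C^n)^G$, with differential $\sum_j K^j\otimes(e_j\wedge\cdot)$. By \eqref{kernel} we have $H^0(C)=\cI_k$. By Lemma \ref{normal}(2) its Euler characteristic is $\chi_k$. We show that $H^i(C)=0$ for $i>0$ when $k\ge3n-2$. The powers of $\fm$ give a finite filtration of $C$. So it suffices to prove this with $\cA$ replaced by $\mathcal B=\Sym(\fm/\fm^2)$, and the $K^j$ by their linear parts.

Let $\mathcal E$ be the space of formal first order deformations $(\dot g,\dot u)$ of the flat pair $(\delta,\R^n)$, modulo those induced by rescalings and by arbitrary formal vector fields. The elements of $\fm$ vanish, at every point and frame, on any pair conformally diffeomorphic to the flat one. Their linearizations are therefore functionals on $\mathcal E$. Linearizing Lemma \ref{normal}, we see that every class in $\mathcal E$ has a normalized representative, and that $V'\oplus V''$ gives coordinates on these representatives. So $\fm/\fm^2$ is the graded dual of $\mathcal E$.

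The Lie algebra $\mathfrak g=\mathfrak{so}(n+1,1)$ acts on $\R^{n+r}$ by conformal Killing fields that are tangent to $\R^n$ and commute with $SO(r)$. It therefore acts on $\mathcal E$, and on $\mathcal B$ by derivations. The dilation defines the grading by order. A special conformal transformation fixes the origin and the frame there, and rescales $\delta$. Applying \eqref{K} to it shows that the subalgebra $\mathfrak n$ of special conformal fields acts by the linear parts of the $K^j$. In the conformally flat case we use instead the submodule of $\mathcal E$ represented by deformations with $\dot g=0$.

Thus we have to show that the $G$-invariant part of order $k$ of $H^i(\mathfrak n,\mathcal B)$ vanishes for $i>0$. The graded pieces of $\mathcal B$ are finite dimensional, so $\mathcal B$ is the direct sum of its components with generalized infinitesimal character. We use two standard facts (cf. \cite{CO,KV}).
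\begin{itemize}
\item An irreducible $SO(n)$-module of highest weight $\mu$ and order $d$ that is killed by $\mathfrak n$ generates a $\mathfrak g$-module with infinitesimal character
\begin{equation}\label{HC}
\big(\tfrac n2-d,\ \mu_1+\tfrac n2-1,\ \mu_2+\tfrac n2-2,\ \dots\big).
\end{equation}
The absolute values of these $\lfloor n/2\rfloor+1$ entries are determined by the character up to permutation.
\item (Casselman--Osborne.) The type $(d,\mu)$ can occur in the $\mathfrak n$-cohomology of a module with generalized infinitesimal character only if that character is \eqref{HC}.
\end{itemize}
So only the component $\mathcal B'$ with the character of $(k,0)$ matters. Suppose that $\mathcal B'$ has lowest order $d<k$. Its part of order $d$ is killed by $\mathfrak n$. Let $\mu$ be a highest weight in that part. The absolute values in \eqref{HC} must be $k-\frac n2,\frac n2-1,\frac n2-2,\dots$. Since $0\le d<k$ and $k>n$, we have $|\frac n2-d|<k-\frac n2$. Hence
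$$
|\tfrac n2-d|\le\tfrac n2-1\qquad\text{and}\qquad|\mu_1|+\tfrac n2-1=k-\tfrac n2 .
$$
By \eqref{spin}, $k-n+1=|\mu_1|\le2d\le2n-2$, which contradicts $k\ge3n-2$. So $\mathcal B'$ has no elements of order less than $k$, and its Koszul complex in order $k$ is concentrated in degree zero. This proves the first assertion.

It remains to treat $n=2$ and $k\le3$. For $k=0,1$ we have $C^1=C^2=0$. For $k=2$ we have $C^1=0$, since $\cA_1$ has spins $\pm2$, and $C^2=\C$. So $\dim\cI_2=\chi_2-1$.

For $k=3$ we have $C^2=0$, and $C^1$ is the $SO(r)$-invariant part of spin $\pm1$ of $\cA_2$. Elements of $\cA_2$ of odd spin are linear in $u_3$ and in the components of the Weyl tensor with one or three normal indices. If $r\ge2$, the only possible invariant is the contraction of three normal indices with the volume form for $r=3$, and it vanishes by the Bianchi identity. So $C^1=0$ and $\dim\cI_3=\chi_3$. If $r=1$, then $u_{21}$ and $u_{12}$ give $\dim C^1=2$, while $\cI_3=C^0$ by Step 4 above. So $\dim\cI_3=\chi_3+2$.
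\endproof

For $n=2$ and $r=1$, the space $V'$ has the basis $u_{ab}$, $\max(a,b)\ge2$, and we obtain \eqref{series}. For surfaces in general conformal 3-manifolds the series begins $1+q^2+2q^3+4q^4+8q^5+\cdots$.

\subsection{Scalar invariants in higher dimensions}

Let $n\ge3$. We use the tractor calculus of the induced conformal structure of $\textup{M}$ \cite{BEGo}. There is a canonical null tractor $\mathsf X$ of weight one. Each metric $g$ and orthonormal frame give a tractor frame $\mathsf Y^g,\mathsf Z_i,\mathsf X$, with $\mathsf Y^g$ null and $\langle\mathsf X,\mathsf Y^g\rangle=1$. At a point where $\phi=0$,
\begin{equation}\label{tractorY}
\mathsf Y^{e^{2\phi}g}=\mathsf Y^g-\Upsilon^i\mathsf Z_i-\tfrac12|\Upsilon|^2\mathsf X .
\end{equation}
The Thomas operator $\mathsf D_A$ is natural and conformally invariant, and lowers weights by one. For any tractor $T$ of weight $w$ it satisfies
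\begin{equation}\label{DX}
\mathsf D_A(\mathsf X^AT)=(n+w)(n+2w+2)\,T .
\end{equation}
By Lemma \ref{normal}, $\cA_k^G$ consists of all scalar Riemannian invariants of order $k$, evaluated on the normalized metric.

\begin{theorem}\label{higher}
Let $n\ge3$, $k\ge3n-2$ and $l=k-n$. For every $f\in\cA_k^G$ there is a unique traceless symmetric tractor $T_f$ of rank $l$ and weight $l-k$ such that $T_f(\mathsf Y^g,\dots,\mathsf Y^g)=f(g)$ for all $g$ in the conformal class. The formula
$$
\Pi f=\Big(\prod_{j=0}^{l-1}(n+j-k)(n+2j-2k+2)\Big)^{-1}\mathsf D_{A_1}\cdots\mathsf D_{A_l}T_f^{A_1\dots A_l}
$$
defines a projection of $\cA_k^G$ onto $\cI_k$.
\end{theorem}

\proof
Write $\exp(\Upsilon_iK^i)f=\sum|\Upsilon|^{2j}f_{s,j}(\Upsilon)$, with $f_{s,j}$ harmonic of degree $s$. If $f_{s,j}\ne0$, its coefficients span a copy of $S^s_0\C^n$ in $\cA_{k-s-2j}$. By \eqref{spin} we have $s\le2(k-s-2j)$, and hence
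$$
s+j\le\lfloor2k/3\rfloor\le k-n=l.
$$
So $f(e^{2\phi}g)$ is a homogeneous polynomial of degree $l$ in the components $1,-\Upsilon,-\frac12|\Upsilon|^2$ of \eqref{tractorY}. The multiples of these vectors are dense in the null cone. The polynomial is therefore unique modulo the tractor quadratic form, and it has a unique traceless representative $T_f$. The components of $T_f$ are covariants, and its defining property does not single out a metric. Hence $\Pi f\in\cI_k$; note that every factor in the product is negative.

If $f\in\cI_k$, then $T_f=f\,\mathsf X\otimes\dots\otimes\mathsf X$. Applying \eqref{DX} with $w=j-k$ for $j=l-1,\dots,0$ gives $\Pi f=f$.
\endproof

\appendix
\numberwithin{equation}{section}

\section{The Laplacian of the limit metric}\label{model}

Put $z'=z_1-2\sigma/t$. Expanding \eqref{gstar} gives
$$
g_*=-2\,d\alpha\,d(\alpha\sigma)+\alpha^2dz'dz_2 .
$$
This is the flat metric $-2\,dx^0dx^\infty+dx'dx''$ in the coordinates
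$$
(x^0,x',x'',x^\infty)=\alpha\big(1,\ z',\ z_2,\ \sigma+\tfrac12z'z_2\big),
$$
whose null cone is $\sigma=0$. For $f=f(\sigma,z',z_2)$ and $\Delta=4\partial_{z'}\partial_{z_2}$ we get
\begin{equation}\label{box}
\Delta_*(\alpha^\mu f)=\alpha^{\mu-2}(2\sigma f_{\sigma\sigma}-2\mu f_\sigma+\Delta f).
\end{equation}
Taking $\mu=1$ and then $\mu=-1$ gives $\Delta_*^2(\alpha f)=\alpha^{-3}\Delta^2f$ at $\sigma=0$. For $z_2=\overline{z'}$ this is the identity on $\R^{1,3}$ used in Proposition \ref{nogo}.

Now put $S=\alpha(t-2\sigma/t)$ and $U=\alpha(t+2\sigma/t)$. Both equal $1$ at the base point, and
$$
S=\alpha(1+z'+z_2),\qquad U^2=S^2+8\alpha^2\sigma .
$$
Hence \eqref{box} gives $\Delta_*(\alpha^{-3}\varphi(S,U))=4\alpha^{-3}(\partial_S^2+L)\varphi$, where $L=-\partial_U^2+4U^{-1}\partial_U$. We have $LU^i=i(5-i)U^{i-2}$. In particular $LU=4U^{-1}$ and $L^jU^{-1}=c_jU^{-1-2j}$, where
$$
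c_0=1,\qquad c_j=-(2j-1)(2j+4)\,c_{j-1}\ne0 .
$$
The two functions in \eqref{limit} are
$$
F_1=\frac{\alpha^{-3}}{16}\Big(U^2-S^2+SU-\frac{S^3}U\Big),\qquad F_2=\frac{\alpha^{-3}}4\Big(\frac{S^2}U+2S+U\Big).
$$
The operator $(\partial_S^2+L)^2$ kills $U^2-S^2$. So at $S=U=1$ we obtain
$$
\begin{aligned}
\Delta_*^jF_1&=4^{j-2}\big(4c_{j-1}-c_j-6j\,c_{j-1}\big)=4^{j-1}j^2\,c_{j-1}&&(j\ge2),\\
\Delta_*^jF_2&=4^{j-1}\big(c_j+2j\,c_{j-1}+4c_{j-1}\big)=-4^j(j-1)(j+2)\,c_{j-1}&&(j\ge1).
\end{aligned}
$$
Both are nonzero for $j\ge2$, and the second vanishes for $j=1$.

\end{document}
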